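\documentclass[letterpaper,11pt]{article}

\usepackage{microtype}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\hl{{\sc HL}}
\def\hhl{{\sc HHL}}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\WHL}{W_{\mathrm{HL}}}
\newcommand{\WHHL}{W_{\mathrm{HHL}}}
\newcommand{\LOPT}{\mathrm{LOPT}}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{Hierarchical Hub Labelings Are Within a Square\\ of Arbitrary Distance Labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A distance labeling gives each vertex a string so that any two strings determine the distance between their vertices.
The labelings used in practice are very restricted: they are hierarchical hub labelings.
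Such labelings are known to be small under various structural assumptions, but there has been no characterization of the networks on which they are small, and no general comparison with unrestricted labelings.
We give both.
Take any graph with unique shortest paths, and suppose that some labeling with $\beta$ bits per vertex works for all changes of the edge lengths in one extra low-order bit.
The decoder is arbitrary and may depend on the graph.
We show that the graph has a hierarchical hub labeling with $O(\beta^2\log^2 n)$ hubs per vertex, which can be found in polynomial time.
Thus hierarchical labels are polylogarithmic on a network exactly when labels of any kind are.
The square is necessary.
To show this, we determine, up to logarithmic factors, the optimal size of hierarchical and general hub labelings of random regular graphs.
\end{abstract}

\section{Introduction}

Many applications need to answer distance queries much faster than a graph search can.
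A \emph{distance labeling}~\cite{pel-00,gppr-04} does this by storing a label at every vertex and computing $\dist(s,t)$ from the labels of $s$ and $t$.
In a \emph{hub labeling} (\hl)~\cite{gppr-04,chkz-03}, a label lists some vertices, called hubs, with the distances to them, and any two vertices have a common hub on a shortest path between them.
In a \emph{hierarchical} hub labeling (\hhl)~\cite{adgw-12}, the vertices are ordered by importance and no vertex has a hub less important than itself.
Hierarchical labelings are behind very fast distance oracles for road networks~\cite{adgw-11,adgw-12} and for social and web graphs~\cite{aiy-13}.

Each of the two restrictions has a price.
Goldberg, Razenshteyn, and Savchenko~\cite{grs-13} show that on hypercubes \hhl\ is polynomially bigger than \hl, and observe that \hl\ is in turn exponentially bigger than the trivial labeling by coordinates.
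Babenko et al.~\cite{bgksw-15} increase the first gap to $\Omega(\sqrt n)$, and show that for the total label size it is always $O(\sqrt n\log n)$.
On the positive side, hub labels are small if the graph has small separators~\cite{gppr-04}, small highway dimension~\cite{adfgw-16,bgksw-15}, or small skeleton dimension~\cite{kv-17}.
These conditions are sufficient but not necessary.
The authors of~\cite{grs-13} ask for a characterization of the networks on which \hhl\ performs well.

Behind this question is a more basic one.
If hub labels are big on a network, is the network hard, or should one look for a different kind of labels?
Lower bounds for hub labelings, such as those of~\cite{grs-13,kuv-19}, do not extend to other labelings.
Lower bounds for arbitrary labelings use specially designed graph families~\cite{gppr-04,agmw-18}.

In this paper we answer both questions, up to polynomial equivalence, for the size of the largest label.
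For a single graph, a decoder can memorize all distances, so some uncertainty in the input is needed.
We allow very little.
The decoder knows the graph, its shortest paths, and the edge lengths up to one extra low-order bit per edge.
Let $\beta$ be the number of bits per label that is then needed.
We show that every graph with unique shortest paths has an \hhl\ with
\[
O(\beta^2\log^2 n)
\]
hubs per vertex, and that one can compute it in polynomial time.
If shortest paths are not unique, the same holds with $O(\log n)$ unknown bits per edge.
So the exponential gap on hypercubes is an effect of exactly equal lengths, and disappears when the lengths are slightly perturbed.

The proof goes through a linear-algebraic parameter.
The \emph{rank density} $\rho$ is the maximum, over vertex sets $T$, of the rank of the shortest paths between vertices of $T$ divided by $|T|$.
Let $\WHL$ and $\WHHL$ be the optimal maximum label sizes for \hl\ and \hhl.
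We prove that $\rho\le\beta$ and
\[
\rho\;\le\;\WHL\;\le\;\WHHL\;=\;O(\rho^2\log^2 n).
\]
Up to a logarithmic factor, $\rho$ is the best lower bound that one can get by counting the possible distance matrices of a set of terminals.
This is the standard way to prove lower bounds on labels, and its limits are discussed in~\cite{agmw-18,kuv-19}.
Our result says that for perturbed lengths it never loses more than a square and logarithmic factors.

The exponent $2$ cannot be improved.
We show that on random regular graphs of constant degree the optimal total size is $\Theta^*(n^{3/2})$ for \hl\ and $\Theta^*(n^2)$ for \hhl, where $\Theta^*$ hides logarithmic factors.
The first bound is conjectured in~\cite{grs-13}, and the second is left open there.
With perturbed lengths, arbitrary labels for these graphs need $\Theta^*(\sqrt n)$ bits.
This separates \hl\ from \hhl\ on a class where all labelings are big, another question from~\cite{grs-13}.

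We use several known ideas.
Linear programs for hub labeling appear in~\cite{chkz-03,grs-13,amo-17}, and~\cite{grs-13} analyzes one through its dual.
Our blockers are related to the multiscale hitting sets of~\cite{adfgw-16} and to the access nodes of~\cite{bfss-07}.
The result closest in spirit is due to Esperet, Harms, and Kupavskii~\cite{ehk-22}: a subgraph-closed class has constant-size sketches for bounded distances only if it has bounded expansion, in which case vertex orderings yield such sketches.
Our theorem applies to individual networks and to all distances.
The main new step turns a fractional packing of shortest paths into many linearly independent paths on few terminals.

Section~\ref{sec:prelim} gives the definitions.
Section~\ref{sec:rank} bounds arbitrary labelings from below by the rank density, and Section~\ref{sec:block} builds an \hhl\ from blockers.
Section~\ref{sec:pd} connects the two and proves the main theorem.
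Section~\ref{sec:rand} treats random regular graphs.
We close with open problems in Section~\ref{sec:conc}.

\section{Preliminaries}
\label{sec:prelim}

Let $G=(V,E)$ be a connected undirected simple graph with $n\ge2$ vertices, $m$ edges, and positive integer edge lengths $\ell$.
Unless we say otherwise, shortest paths are unique, and $P_{uv}$ is the shortest path from $u$ to $v$.
A path contains its endpoints, and $P_{uu}$ is the single vertex $u$.
By uniqueness, if $x$ is on $P_{uv}$, then $P_{uv}$ is the concatenation of $P_{ux}$ and $P_{xv}$.
We write $\log$ for the binary logarithm.

A hub labeling assigns to each vertex $v$ a set $L(v)\subseteq V$ so that, for all $u$ and $v$, some vertex of $L(u)\cap L(v)$ is on a shortest $u$--$v$ path.
Its \emph{size} is $\sum_v|L(v)|$ and its \emph{width} is $\max_v|L(v)|$.
A query takes time linear in the width.
The labeling is hierarchical if there is a total order of importance on $V$ such that every $w\in L(v)$ is at least as important as $v$.
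We denote the minimum width of an \hl\ by $\WHL$, and that of an \hhl\ by $\WHHL$.

Every order has a \emph{canonical} labeling~\cite{adgw-12}, in which $w\in L(u)$ iff $w$ is the most important vertex of $P_{uw}$.
This is an \hhl, because the most important vertex of $P_{uv}$ belongs to both $L(u)$ and $L(v)$.

Next we define arbitrary labelings.
Let $F$ be a set of length functions on $G$.
A \emph{$b$-bit scheme} for $F$ consists of a decoder and, for each length function in $F$, an assignment of $b$-bit strings to the vertices.
Given $u$, $v$, and their two strings, the decoder must output the distance between $u$ and $v$.
The decoder may depend on $G$ and $F$, and its running time is unrestricted.

A \emph{perturbation} of $\ell$ is a length function $n\ell+\xi$ with $\xi\in\set{0,1}^E$.
A simple path has fewer than $n$ edges, so a perturbation changes no shortest path.
The distance between $u$ and $v$ becomes
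\begin{equation}\label{eq:pert}
n\cdot\dist(u,v)+\xi(P_{uv}),
\end{equation}
where $\xi(P)\in\set{0,\ldots,n-1}$ is the sum of $\xi$ over the edges of $P$.
We denote by $\beta$ the smallest $b$ for which the set of all perturbations of $\ell$ has a $b$-bit scheme.

\section{A Lower Bound for Arbitrary Labelings}
\label{sec:rank}

In this section we identify a path with its edge incidence vector.
For $T\subseteq V$, let $\rk(T)$ be the dimension of the real linear span of the paths $P_{uv}$ with $u,v\in T$.
The rank density of $G$ is
\[
\rho=\max_{\emptyset\ne T\subseteq V}\frac{\rk(T)}{|T|}.
\]
Taking any two vertices shows that $\rho\ge1/2$.

The rank measures the information in the perturbed distances.

\begin{lemma}\label{lm:info}
To encode the distances between the vertices of $T$ for all perturbations, $\rk(T)$ bits are necessary and $\rk(T)\lceil\log n\rceil$ bits are sufficient.
\end{lemma}
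\begin{proof}
Let $r=\rk(T)$, and fix $r$ independent paths between vertices of $T$.
Their incidence matrix has a nonsingular $r\times r$ submatrix, whose columns correspond to $r$ edges.
Fix $\xi$ on all other edges.
By~(\ref{eq:pert}), the $2^r$ choices of $\xi$ on these $r$ edges give $2^r$ different distance matrices on $T$.
For the upper bound, store $\xi(P)$ for each of the $r$ paths.
These values determine $\xi(P_{uv})$ for all $u,v\in T$ by linearity.
\end{proof}

\begin{lemma}\label{lm:easy}
$\rho\le\beta\le\WHL\lceil\log n\rceil$ and $\rho\le\WHL$.
\end{lemma}
\begin{proof}
The labels of the vertices of $T$ encode the distances between them, so $\beta|T|\ge\rk(T)$ by Lemma~\ref{lm:info}.

Now let $L$ be a hub labeling.
Build the hub sets into the decoder, and let $v$ store $\xi(P_{vw})$ for each $w\in L(v)$.
This gives the upper bound on $\beta$.
Finally, $P_{uv}=P_{uw}+P_{vw}$ for a common hub $w$ on $P_{uv}$.
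Hence $\rk(T)\le\sum_{v\in T}|L(v)|$.
\end{proof}

The lower bound is not caused by a few exceptional perturbations.
The proof of Lemma~\ref{lm:info} shows that for a uniformly random $\xi$, each distance matrix on $T$ has probability at most $2^{-\rk(T)}$.
So a fixed decoder with labels of at most $\rho/2$ bits can handle at most a $2^{-\rk(T)/2}$ fraction of the perturbations, where $T$ is a set that attains $\rho$.

\section{Hierarchical Labels from Blockers}
\label{sec:block}

Let $S\subseteq V$.
A set $B\subseteq V$ is a \emph{$k$-blocker} for $S$ if, for every $u\in V$, at most $k$ of the paths $P_{uw}$ with $w\in S$ avoid $B$.
We do not require $B\subseteq S$.

Suppose that every set $S$ has a $k$-blocker with at most $|S|/2$ vertices.
Put $S_0=V$ and let $S_{i+1}$ be such a blocker for $S_i$.
Then $S_i$ is empty for $i>\log n$.
Define the level of a vertex $v$ as the largest $i$ with $v\in S_i$.
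Order the vertices so that higher levels are more important, breaking ties arbitrarily, and take the canonical labeling $L$.

Let $w\in L(u)$ have level $i$.
Then $w\in S_i$, and $P_{uw}$ has no vertex of a higher level.
In particular, $P_{uw}$ avoids $S_{i+1}$.
So $L(u)$ has at most $k$ hubs on each level, and we obtain the following.

\begin{lemma}\label{lm:block}
If every set $S$ has a $k$-blocker with at most $|S|/2$ vertices, then $\WHHL\le k(1+\log n)$.
\end{lemma}

\section{An $O(\rho^2\log^2 n)$ HHL for Every Graph}
\label{sec:pd}

We now prove our main result.

\begin{theorem}\label{tm:main}
Every graph with unique shortest paths has an \hhl\ of width $O(\rho^2\log^2 n)$, and hence of width $O(\beta^2\log^2 n)$.
Such a labeling can be computed deterministically in polynomial time.
\end{theorem}

The proof compares a linear program for blockers with its dual.
A good primal solution can be rounded to a blocker.
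A good dual solution can be rounded to a set of terminals of high rank.

Fix a nonempty set $S$ and an integer $k\ge1$.
The variable $z_x$ says whether $x$ is in the blocker, and $t_{uw}$ says whether $P_{uw}$ is allowed to avoid it.
\begin{equation}\label{lp}
\min\sum_{x\in V}z_x\quad\text{subject to}\quad
\begin{cases}
t_{uw}+\sum_{x\in P_{uw}}z_x\ge1 & \forall\,u\in V,\ w\in S\\
\sum_{w\in S}t_{uw}\le k & \forall\,u\in V\\
z,t\ge0
\end{cases}
\end{equation}
We denote the optimal value of~(\ref{lp}) by $\LOPT(S,k)$, and put
\[
\lambda=4(1+2\ln n).
\]

\begin{lemma}\label{lm:primal}
If $\LOPT(S,k)\le|S|/\lambda$, then $S$ has a $2k$-blocker with at most $|S|/2$ vertices, and one can be found in polynomial time.
\end{lemma}
\begin{proof}
Take an optimal solution.
For each $u$, at most $2k$ vertices $w$ have $t_{uw}>1/2$.
All other paths $P_{uw}$ have $z$-weight at least $1/2$, so $2z$ is a fractional hitting set for them.
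For a family of $N$ sets, the greedy algorithm finds a hitting set that is at most $1+\ln N$ times bigger than any fractional one~\cite{lov-75}.
Here $N\le n^2$, so the set has at most $(1+2\ln n)\cdot2|S|/\lambda=|S|/2$ vertices.
\end{proof}

The dual of~(\ref{lp}) is the following program, in which $u$ ranges over $V$ and $w$ over $S$.
\begin{equation}\label{dual}
\max\sum_{u,w}y_{uw}-k\sum_u q_u\quad\text{subject to}\quad
\begin{cases}
\sum_{(u,w):\,x\in P_{uw}}y_{uw}\le1 & \forall\,x\in V\\
y_{uw}\le q_u & \forall\,u\in V,\ w\in S\\
y,q\ge0
\end{cases}
\end{equation}
It packs shortest paths under unit vertex capacities, and charges each source $u$ for $k$ paths.
A source is therefore useful only if it spreads its weight over many targets.
The next lemma is the heart of the proof.

\begin{lemma}\label{lm:dual}
If $k\ge4\lambda$ and $\LOPT(S,k)>|S|/\lambda$, then $\rho\ge\frac1{64}\sqrt{k/\lambda}$.
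\end{lemma}
\begin{proof}
We sample terminals so that many paths between them have a special edge each.
The special edge of a path may be shared with other paths, but only with those that have the same target.
This will give a triangular matrix.

Let $(y,q)$ be an optimal solution of~(\ref{dual}), and let $Y=\sum_{u,w}y_{uw}$.
By strong duality, $Y\ge\LOPT(S,k)$.
Every $u$ satisfies $kq_u\le\sum_w y_{uw}$, since otherwise setting all variables of $u$ to zero would improve the solution.
Also $\sum_w y_{uw}\le1$, by the capacity constraint at $u$.
Therefore
\begin{equation}\label{eq:basic}
|S|<\lambda Y,\qquad \sum_u q_u\le Y/k,\qquad q_u\le1/k.
\end{equation}
We call $u$ a \emph{source} if $q_u>0$.
Put
\[
\theta=\sqrt{k\lambda}.
\]
Since $k\ge4\lambda$, we have $2\lambda\le\theta\le k/2$.

\medskip\noindent
\emph{Special edges.}
For a source $u$ and a vertex $x$, let
\[
a_u(x)=\sum_{w:\,x\in P_{uw}}y_{uw}.
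\]
Say that $x$ is \emph{heavy} for $u$ if $a_u(x)>\theta q_u$, and \emph{light} otherwise.
The vertex $u$ is heavy for itself, because $a_u(u)\ge kq_u$.
Since shortest paths are unique, $a_u$ does not increase along any path $P_{uw}$.
So the vertices of $P_{uw}$ that are heavy for $u$ form a nonempty prefix of the path.
The capacity constraint at $x$ says that $\sum_u a_u(x)\le1$.
Hence, for every vertex $x$,
\begin{equation}\label{eq:heavy}
\sum_{u:\ x\text{ is heavy for }u}q_u\le\frac1\theta.
\end{equation}

Call a pair $(u,w)$ \emph{proper} if $y_{uw}>0$ and $w$ is light for $u$.
By $y_{uw}\le q_u$ and~(\ref{eq:heavy}), the other pairs with a given target $w$ have total $y$-weight at most $1/\theta$.
Over all targets this is at most $|S|/\theta\le\lambda Y/\theta\le Y/2$.
Thus the proper pairs have total weight at least $Y/2$.

For a proper pair $p=(u,w)$, let $x_p$ be the last vertex of $P_{uw}$ that is heavy for $u$, and let $x'_p$ be the next vertex of the path.
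The \emph{special edge} of $p$ is $e_p=\set{x_p,x'_p}$.

\medskip\noindent
\emph{Sampling.}
We make the following choices independently.
\begin{itemize}
\item Choose each source $u$ with probability $\theta q_u/8$.
By~(\ref{eq:basic}), this is less than one.
\item Choose each $w\in S$ as a target with probability $1/(8\theta)$.
\item Mark each proper pair $(u,w)$ with probability $y_{uw}/q_u$.
\end{itemize}
A vertex that can play both roles has a separate choice for each role.
Let $T$ be the set of all chosen sources and targets.
By~(\ref{eq:basic}),
\begin{equation}\label{eq:terminals}
\mathbf{E}[|T|]\le\frac{\theta Y}{8k}+\frac{\lambda Y}{8\theta}=\frac Y4\sqrt{\frac\lambda k}.
\end{equation}

A proper pair $(u,w)$ is \emph{active} if it is marked, $u$ is chosen as a source, and $w$ is chosen as a target.
This happens with probability $y_{uw}/64$.
An active pair $p=(u,w)$ is \emph{clean} if none of the following events occurs.
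\begin{enumerate}
\item[(a)] There is an active pair $(u,w')$ with $w'\ne w$ whose path contains $x'_p$.
\item[(b)] There is an active pair $(u',w')$ with $u'\ne u$ and $w'\ne w$ whose path contains $x'_p$.
\item[(c)] There is a chosen source $u'\ne u$ for which $x_p$ is heavy.
\end{enumerate}

Condition on $p$ being active.
This fixes only the choices for the source $u$, the target $w$, and the mark of $p$.
The vertices $x_p$ and $x'_p$ do not depend on the random choices.
A proper pair $(u,w')$ with $w'\ne w$ is now active with probability $y_{uw'}/(8\theta q_u)$.
As $x'_p$ is light for $u$, event~(a) has probability at most
\[
\frac{a_u(x'_p)}{8\theta q_u}\le\frac18.
\]
A proper pair $(u',w')$ as in~(b) is still active with probability $y_{u'w'}/64$.
By the capacity constraint at $x'_p$, event~(b) has probability at most $1/64$.
By~(\ref{eq:heavy}), event~(c) has probability at most $(\theta/8)\cdot(1/\theta)=1/8$.

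The three bounds add up to less than $1/2$.
Therefore the set $C$ of clean pairs satisfies
\begin{equation}\label{eq:clean}
\mathbf{E}[|C|]\ge\frac12\cdot\frac1{64}\cdot\frac Y2=\frac Y{256}.
\end{equation}

\medskip\noindent
\emph{Independence.}
We claim that in every outcome the paths of the clean pairs are linearly independent.
For a clean pair $p=(u,w)$, let $\delta(p)=\dist(x_p,w)$.

Suppose that $e_p$ is on the path of another clean pair $p'$.
That path contains $x'_p$, and events~(a) and~(b) do not occur for $p$.
So $p'=(u',w)$ for some $u'\ne u$.
The source $u'$ is chosen and event~(c) does not occur, so $x_p$ is light for $u'$.
But $x_p$ is on $P_{u'w}$, and the vertices heavy for $u'$ form a prefix of this path.
Hence $x_{p'}$ strictly precedes $x_p$ on $P_{u'w}$, which gives $\delta(p')>\delta(p)$.

Sort $C$ by $\delta$, and consider the matrix whose $(p,p')$ entry is one if $e_p$ is on the path of $p'$ and zero otherwise.
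We have shown that this matrix is triangular, and it has ones on the diagonal.
The claim follows.

Both ends of a clean pair are in $T$, so $|C|\le\rk(T)\le\rho|T|$.
Taking expectations and using~(\ref{eq:terminals}) and~(\ref{eq:clean}), we get $Y/256\le\rho\,(Y/4)\sqrt{\lambda/k}$.
As $Y>0$, the lemma follows.
\end{proof}

To finish the proof of Theorem~\ref{tm:main}, let
\[
k^*=\lfloor4096\,\lambda\rho^2\rfloor+1.
\]
Since $\rho\ge1/2$, we have $k^*\ge4\lambda$.
Also $\frac1{64}\sqrt{k^*/\lambda}>\rho$, so Lemma~\ref{lm:dual} implies that $\LOPT(S,k^*)\le|S|/\lambda$ for every nonempty $S$.
By Lemmas~\ref{lm:primal} and~\ref{lm:block},
\[
\WHHL\le2k^*(1+\log n)=O(\rho^2\log^2 n).
\]
The bound in terms of $\beta$ follows from Lemma~\ref{lm:easy}.

The algorithm does not need to know $\rho$.
For each set $S_i$ of Section~\ref{sec:block}, it finds the smallest $k$ with $\LOPT(S_i,k)\le|S_i|/\lambda$ and applies Lemma~\ref{lm:primal}.
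This $k$ is at most $k^*$.
It is also at most $n$, because $\LOPT(S_i,n)=0$.
So the algorithm solves $O(n\log n)$ linear programs of polynomial size.
This completes the proof of the theorem.

Combining the theorem with Lemmas~\ref{lm:info} and~\ref{lm:easy}, we get a characterization of the networks with small hierarchical labels.

\begin{corollary}\label{cr:char}
For any family of graphs with unique shortest paths, the following are equivalent.
\begin{enumerate}
\item The graphs have hierarchical hub labelings of width $\log^{O(1)}n$.
\item The graphs have hub labelings of width $\log^{O(1)}n$.
\item The perturbations of each graph have a scheme with $\log^{O(1)}n$-bit labels.
\item For each graph and each vertex set $T$, the perturbed distances within $T$ can be encoded by a single string of $|T|\log^{O(1)}n$ bits.
\item The graphs have rank density $\log^{O(1)}n$.
\end{enumerate}
The same is true with $n^{o(1)}$ in place of $\log^{O(1)}n$.
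\end{corollary}

Next we remove the assumption that shortest paths are unique.

\begin{theorem}\label{tm:ties}
Let $G$ have arbitrary positive integer lengths $\ell$.
If there is a $b$-bit scheme for the length functions $n^6\ell+\xi$ with $\xi\in\set{0,\ldots,2n^5}^E$, then $G$ with lengths $\ell$ has an \hhl\ of width $O(b^2\log^2 n)$.
\end{theorem}
\begin{proof}
We use the isolation lemma~\cite{mvv-87}: if $m$ elements get independent uniform weights from $\set{1,\ldots,R}$, then a given nonempty family of sets has a unique member of minimum weight with probability at least $1-m/R$.
Take $R=n^4$, and apply the lemma to the shortest paths between each pair of vertices.
By the union bound, some $\xi_0\in\set{1,\ldots,n^4}^E$ works for all pairs.

Under $\ell'=n^5\ell+\xi_0$, shortest paths are unique, and each of them is also shortest under $\ell$.
So an \hhl\ for $\ell'$ is an \hhl\ for $\ell$.
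All perturbations of $\ell'$ are among the length functions in the statement.
It remains to apply Theorem~\ref{tm:main} to $\ell'$.
\end{proof}

For example, every \hhl\ of the $d$-dimensional hypercube has size at least $3^d$~\cite{grs-13}, and so has width at least $1.5^d$.
With unit lengths, $d$-bit labels determine all distances.
By Theorem~\ref{tm:ties}, once $O(d)$ low-order bits are appended to the lengths, any scheme needs $\Omega(1.5^{d/2}/d)$ bits per label.

Theorem~\ref{tm:main} also holds for directed graphs, where each vertex has a forward and a backward label.
The proofs of Lemmas~\ref{lm:primal} and~\ref{lm:dual} do not use the symmetry of paths, and one simply omits the pairs with no path.
Replace $\lambda$ by $2\lambda$, so that Lemma~\ref{lm:primal} gives at most $|S|/4$ vertices.
Then let $S_{i+1}$ be the union of a blocker for the paths into $S_i$ and a blocker for the paths out of $S_i$.

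\section{Tight Bounds for Random Regular Graphs}
\label{sec:rand}

In this section we show that the square in Theorem~\ref{tm:main} is necessary, even for almost all graphs of a fixed degree.
Fix $\Delta\ge3$, put $c=\Delta-1$, and let $G$ be a uniformly random $\Delta$-regular graph on $n$ vertices, with $\Delta n$ even.
For now the edges have unit lengths, and shortest paths need not be unique.

We need two standard facts.
First, with probability $1-o(1)$ the diameter of $G$ is at most $\log_c(n\ln n)+O(1)$~\cite{bf-82}.
Second, the expected number of cycles of length $g$ is $O(c^g/g)$, uniformly for $3\le g=O(\log n)$.
Indeed, in the pairing model~\cite{bol-80} this expectation is at most
\[
\frac{n^g}{2g}\cdot\frac{(\Delta c)^g}{(\Delta n-1)(\Delta n-3)\cdots(\Delta n-2g+1)}=(1+o(1))\frac{c^g}{2g},
\]
and the pairing gives a simple graph with probability bounded away from zero.

The first fact yields an \hl.
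Let $L(v)$ be the ball around $v$ whose radius is half of the diameter, rounded up.
Every shortest path has a middle vertex in the balls of both its ends, and the width is $O(\sqrt{n\log n})$.

For the lower bounds, let $t=\lfloor\log_c(n/\ln^2 n)\rfloor$.
By a \emph{walk} we mean an oriented walk that never traverses the same edge twice in a row.
There are $N=n\Delta c^{t-1}$ walks of length $t$.
Such a walk is \emph{good} if it is the only shortest path between its ends, and \emph{bad} otherwise.

\begin{lemma}\label{lm:good}
With probability $1-o(1)$, at most $N/(4(t+1))$ walks of length $t$ are bad.
\end{lemma}
\begin{proof}
We claim that a bad walk has a subwalk of some length $j\ge1$ that runs along a cycle of length between $j$ and $2j$.
If the walk repeats a vertex, its shortest closed subwalk is such a cycle.
Otherwise, take a shortest path $Q$ between the ends of the walk that differs from the walk.
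Some subpath of $Q$ has its ends on the walk, but none of its edges or inner vertices.
This subpath is no longer than the subwalk between the same ends, and together they form the required cycle.

A cycle of length $g$ has $2g$ oriented subwalks of length $j\le g$.
Summing over $g\le2j$, the expected number of subwalks as in the claim is $O(c^{2j})$.
Each of them lies in at most $(t-j+1)c^{t-j}$ walks of length $t$.
So the expected number of bad walks is
\[
O\Bigl(\sum_{j=1}^t(t-j+1)\,c^{t+j}\Bigr)=O(c^{2t})=O(N/\ln^2 n).
\]
Since $t=O(\log n)$, Markov's inequality gives the lemma.
\end{proof}

\begin{lemma}\label{lm:ends}
For every order on the vertices, at least $N/(2(t+1))$ walks of length $t$ start at their most important vertex.
\end{lemma}
\begin{proof}
Take a uniformly random walk of length $2t$.
It has $t+1$ subwalks of length $t$.
By regularity, each of them, and the reversal of each, is uniformly distributed.
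An occurrence of the most important vertex of the long walk has at least $t$ steps on one of its sides.
So in every outcome, at least one of these $2(t+1)$ walks starts at its most important vertex.
The lemma follows by taking expectations.
\end{proof}

Assume that $G$ satisfies the conclusion of Lemma~\ref{lm:good}, and consider an \hhl\ with its order.
By the two lemmas, at least $N/(4(t+1))$ good walks start at their most important vertex.
Let one of them go from $w$ to $u$.
The vertices $w$ and $u$ have a common hub on this walk, and that hub is at least as important as $w$.
So it is $w$, and $w\in L(u)$.
Different good walks have different ordered pairs of ends.
Hence the size of the labeling is at least $N/(4(t+1))=\Omega(n^2/\log^3 n)$.

Now consider any \hl.
The ends of a good walk have a common hub on the walk, at distance at least $t/2$ from one of them.
So for at least half of the good walks, the first vertex $u$ has a hub $w$ on the walk with $\dist(u,w)\ge t/2$.
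A given pair $(u,w)$ accounts for at most $c^{t/2}$ good walks, because it determines the part of the walk from $u$ to $w$.
Hence the size of the labeling is $\Omega(N/c^{t/2})=\Omega(n^{3/2}/\log n)$.

Finally, say that a length function \emph{breaks ties} if its shortest paths are unique and each of them has the fewest possible edges.
The proof of Theorem~\ref{tm:ties} gives such lengths of polynomial size.
A hub labeling for these lengths is also one for unit lengths, so both lower bounds carry over.
The labeling by balls remains valid as well.
Theorem~\ref{tm:main} then gives $\beta\ge\rho=\Omega(\sqrt n/\log^{5/2}n)$, and Lemma~\ref{lm:easy} gives upper bounds on $\rho$ and $\beta$ that match up to logarithmic factors.
We have proved the following.

\begin{theorem}\label{tm:rand}
Fix $\Delta\ge3$.
With probability $1-o(1)$, a random $\Delta$-regular graph has these properties, both for unit lengths and for all lengths that break ties.
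\begin{enumerate}
\item There is an \hl\ of width $O(\sqrt{n\log n})$, and every \hl\ has size $\Omega(n^{3/2}/\log n)$.
\item Every \hhl\ has size $\Omega(n^2/\log^3 n)$.
\end{enumerate}
For lengths that break ties, $\rho$, $\beta$, and $\WHL$ are all $\Theta^*(\sqrt n)$, while $\WHHL=\Theta^*(n)$.
\end{theorem}

\section{Concluding Remarks}
\label{sec:conc}

We have shown that on every network with slightly perturbed lengths, hierarchical hub labels are at most quadratically bigger than the best labels of any kind, up to logarithmic factors.
This is tight.
Some dependence on $n$ is also needed, since a path has $\rho<1$ and $\WHHL=\Theta(\log n)$.
We do not know whether $O(\rho^2\log n)$ hubs always suffice.

For general hub labelings, the square is necessary with respect to $\rho$.
Every graph has $\rho\le\sqrt m$, because $\rk(T)\le\min(m,|T|^2)$, while some graphs of maximum degree three have $\WHL=n^{1-o(1)}$~\cite{kuv-19}.
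We have not determined the best exponent in a bound on $\WHL$ in terms of $\beta$.
It would also be interesting to know whether $\WHL\le\rho\log^{O(1)}n$ for planar graphs.

Theorem~\ref{tm:main} compares the largest labels, which determine the worst-case query time.
It does not compare average label sizes, and we leave open whether a similar bound holds for the average size of general hub labels.

Finally, our algorithm is polynomial but solves large linear programs.
A fast combinatorial construction of blockers would give a practical ordering algorithm with the same guarantee.

\begin{thebibliography}{99}

\bibitem{agmw-18}
A.~Abboud, P.~Gawrychowski, S.~Mozes, and O.~Weimann.
\newblock Near-Optimal Compression for the Planar Graph Metric.
\newblock In {\em Proc.\ SODA}, 2018.

\bibitem{adfgw-16}
I.~Abraham, D.~Delling, A.~Fiat, A.~V. Goldberg, and R.~F. Werneck.
\newblock Highway Dimension and Provably Efficient Shortest Path Algorithms.
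\newblock {\em Journal of the ACM}, 63(5), 2016.

\bibitem{adgw-11}
I.~Abraham, D.~Delling, A.~V. Goldberg, and R.~F. Werneck.
\newblock A Hub-Based Labeling Algorithm for Shortest Paths on Road Networks.
\newblock In {\em Proc.\ SEA}, 2011.

\bibitem{adgw-12}
I.~Abraham, D.~Delling, A.~V. Goldberg, and R.~F. Werneck.
\newblock Hierarchical Hub Labelings for Shortest Paths.
\newblock In {\em Proc.\ ESA}, 2012.

\bibitem{aiy-13}
T.~Akiba, Y.~Iwata, and Y.~Yoshida.
\newblock Fast Exact Shortest-Path Distance Queries on Large Networks by Pruned Landmark Labeling.
\newblock In {\em Proc.\ SIGMOD}, 2013.

\bibitem{amo-17}
H.~Angelidakis, Y.~Makarychev, and V.~Oparin.
\newblock Algorithmic and Hardness Results for the Hub Labeling Problem.
\newblock In {\em Proc.\ SODA}, 2017.

\bibitem{bgksw-15}
M.~Babenko, A.~V. Goldberg, H.~Kaplan, R.~Savchenko, and M.~Weller.
\newblock On the Complexity of Hub Labeling.
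\newblock In {\em Proc.\ MFCS}, 2015. arXiv:1501.02492.

\bibitem{bfss-07}
H.~Bast, S.~Funke, P.~Sanders, and D.~Schultes.
\newblock Fast Routing in Road Networks with Transit Nodes.
\newblock {\em Science}, 316:566, 2007.

\bibitem{bol-80}
B.~Bollob\'as.
\newblock A Probabilistic Proof of an Asymptotic Formula for the Number of Labelled Regular Graphs.
\newblock {\em European Journal of Combinatorics}, 1:311--316, 1980.

\bibitem{bf-82}
B.~Bollob\'as and W.~Fernandez de~la Vega.
\newblock The Diameter of Random Regular Graphs.
\newblock {\em Combinatorica}, 2:125--134, 1982.

\bibitem{chkz-03}
E.~Cohen, E.~Halperin, H.~Kaplan, and U.~Zwick.
\newblock Reachability and Distance Queries via 2-Hop Labels.
\newblock {\em SIAM Journal on Computing}, 32:1338--1355, 2003.

\bibitem{ehk-22}
L.~Esperet, N.~Harms, and A.~Kupavskii.
\newblock Sketching Distances in Monotone Graph Classes.
\newblock In {\em Proc.\ APPROX/RANDOM}, 2022.

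\bibitem{gppr-04}
C.~Gavoille, D.~Peleg, S.~P\'erennes, and R.~Raz.
\newblock Distance Labeling in Graphs.
\newblock {\em Journal of Algorithms}, 53:85--112, 2004.

\bibitem{grs-13}
A.~V. Goldberg, I.~Razenshteyn, and R.~Savchenko.
\newblock Separating Hierarchical and General Hub Labelings.
\newblock In {\em Proc.\ MFCS}, 2013.

\bibitem{kuv-19}
A.~Kosowski, P.~Uzna\'nski, and L.~Viennot.
\newblock Hardness of Exact Distance Queries in Sparse Graphs Through Hub Labeling.
\newblock In {\em Proc.\ PODC}, 2019. arXiv:1902.07055.

\bibitem{kv-17}
A.~Kosowski and L.~Viennot.
\newblock Beyond Highway Dimension: Small Distance Labels Using Tree Skeletons.
\newblock In {\em Proc.\ SODA}, 2017.

\bibitem{lov-75}
L.~Lov\'asz.
\newblock On the Ratio of Optimal Integral and Fractional Covers.
\newblock {\em Discrete Mathematics}, 13:383--390, 1975.

\bibitem{mvv-87}
K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani.
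\newblock Matching Is as Easy as Matrix Inversion.
\newblock {\em Combinatorica}, 7:105--113, 1987.

\bibitem{pel-00}
D.~Peleg.
\newblock Proximity-Preserving Labeling Schemes.
\newblock {\em Journal of Graph Theory}, 33:167--176, 2000.

\end{thebibliography}

\end{document}
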